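\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Sd}{{\mathbb{S}^{d-1}}}
\newcommand{\Sdd}{{\mathbb{S}^{d-2}}}
\newcommand{\lap}{\Delta^{\alpha/2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A quadratic barrier for the fractional Laplacian\\ in narrow cones\footnote{MSC2020:
31B25, 45K05 (primary); 60J45 (secondary). Key words and phrases: fractional Laplacian,
Martin kernel, circular cone, barrier.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
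We give a short proof of the theorem of Bogdan, Siudeja and St\'os on the homogeneity
degree of the fractional Martin kernel in narrow cones, with a smaller remainder.
\end{abstract}

\section{Introduction and main result}

Let $d\ge2$, $0<\alpha<2$ and $0<\Theta<\pi$, and let
\[
\Gamma_\Theta=\{x\in\Rd:\ x_d>|x|\cos\Theta\}
\]
be the circular cone of angle $\Theta$. By Ba\~nuelos and Bogdan \cite[Theorem~3.2]{BB},
there is a continuous function $M\ge0$ on $\Rd$, $M\not\equiv0$, which vanishes outside
$\Gamma_\Theta$ and is smooth with $\lap M=0$ inside. It is unique up to a constant factor,
and
\[
M(rx)=r^\beta M(x),\qquad r>0,\ x\in\Rd,
\]
for some $\beta=\beta(d,\alpha,\Theta)\in(0,\alpha)$. This function is the Martin kernel of
the cone with the pole at infinity. We use no other information about it.

The number $\beta/\alpha$ is the critical order of moments of the time at which the isotropic
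$\alpha$-stable process leaves $\Gamma_\Theta$ \cite{BB}, and $\beta$ enters the sharp
estimates of the Green function of the cone \cite{Mi}. It is known that $\beta\to\alpha$ as
$\Theta\to0$, see \cite{Ku,BB,Mi}; the limit $\alpha\to2$ in a fixed cone is studied in
\cite{TTV}. The rate for narrow cones, conjectured by Kulczycki, was established by Bogdan,
Siudeja and St\'os \cite[Theorem~1.1]{BSS}. They proved that
\begin{equation}\label{eq:BSS}
\beta(d,\alpha,\Theta)=\alpha-\Theta^{d-1+\alpha}\big[B_{d,\alpha}+O(\omega(\Theta))\big],
\qquad\Theta\to0,
\end{equation}
where $\omega(\Theta)$ equals $\Theta^\alpha$, $\Theta|\log\Theta|$ or $\Theta$ according as
$\alpha<1$, $\alpha=1$ or $\alpha>1$, and, in terms of Euler's gamma and beta functions,
\begin{equation}\label{eq:B}
B_{d,\alpha}=\frac{\Gamma\left(\frac{d+\alpha}2\right)}
{\pi^{3/2}\,\Gamma\left(\frac{d-1+\alpha}2\right)}
\sin\left(\frac{\pi\alpha}2\right)B\left(1+\frac\alpha2,\frac{d-1}2\right).
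\end{equation}
We know of no other proof of \eqref{eq:BSS}. The one given below is much shorter, and it
gains a power of $\Theta$ in the remainder. Put
\[
\omega_*(\Theta)=\begin{cases}
\Theta^{1+\alpha}&\text{if } d=2,\ \alpha<1,\\
\Theta^2|\log\Theta|&\text{if } d=2,\ \alpha=1,\\
\Theta^2&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
As $\Theta\to0$, we have
$\beta(d,\alpha,\Theta)=\alpha-\Theta^{d-1+\alpha}\big[B_{d,\alpha}+O(\omega_*(\Theta))\big]$.
\end{theorem}

Since $\omega_*(\Theta)\le\Theta\,\omega(\Theta)$ for small $\Theta$, the theorem contains
\eqref{eq:BSS} for all $d$ and $\alpha$.

We take the general plan from \cite{BSS}: compare $M$, by the maximum principle, with a
homogeneous barrier modelled on the expected exit time of a ball in $\R^{d-1}$. In
\cite{BSS} the barrier comes from a Kelvin transform, and $\lap$ is split into the spherical
and radial operators of \cite{BB}. Most of the work there goes into estimating the radial
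kernel and into comparing an inverted cone with a cylinder near their boundaries. We avoid
all these steps.

Our barrier is $|y|^{\beta-\alpha}Q(y)^{\alpha/2}$, where $Q$ is the quadratic form defining
the cone. To evaluate $\lap$ at a unit vector $e$, we restrict $Q_+^{\alpha/2}$ to the plane
tangent to the unit sphere at $e$, and extend the restriction $g$ to be constant in the
direction $e$. The fractional Laplacian of this cylindrical function is explicit, because
along a line the function is a power of a quadratic polynomial. Such a reduction to lines was
used by Dyda \cite{Dy} for balls and by Abatangelo, Jarohs and Salda\~na \cite{AJS} for
ellipsoids. Next, every section of the barrier orthogonal to $e$ is a dilate of $g$, up to a
smooth factor. Undoing the dilation moves the whole difference between the cone and the
cylinder into the integral kernel, where Taylor's formula handles it. Only the size and the
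support of $g$ enter this estimate, so the distance from $e$ to the boundary plays no role.
Finally, we compare $M$ with the barriers of slightly wider and slightly narrower cones. This
removes the need for the boundary estimates of $M$ from \cite{Mi}.

In Section~\ref{sec:bar} we define the barrier, state three lemmas and deduce
Theorem~\ref{thm:main}. The lemmas are proved in Section~\ref{sec:tech}.

\section{Homogeneous barriers}\label{sec:bar}

\subsection{Preliminaries}
All constants, including those implicit in $O(\cdot)$, depend only on $d$ and $\alpha$. We
write $y=(\widetilde y,y_d)\in\R^{d-1}\times\R$ and $a_+=\max(a,0)$. The surface measure on
$\Sd$ is $\sigma$, and $|\Sdd|$ is the area of $\Sdd$, with $|\mathbb S^0|=2$. The operator
$\lap$ is a positive multiple of
\begin{equation}\label{eq:L}
Lu(x)=\frac12\int_\Rd\frac{u(x+z)+u(x-z)-2u(x)}{|z|^{d+\alpha}}\,dz,
\end{equation}
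and we work with $L$. The integral converges absolutely if $u$ is $C^2$ near $x$ and
$\int|u(y)|(1+|y|)^{-d-\alpha}dy<\infty$. If moreover $u\ge0$ and $u(x)=0$, then $Lu(x)\ge0$,
with strict inequality unless $u=0$ a.e. In particular, $M>0$ on $\Gamma_\Theta$.

We need one classical identity. If $q$ is a quadratic polynomial on $\R$ with $q(0)>0$ and
leading coefficient $-a<0$, then
\begin{equation}\label{eq:Getoor}
\int_0^\infty\frac{q(r)_+^{\alpha/2}+q(-r)_+^{\alpha/2}-2q(0)^{\alpha/2}}{r^{1+\alpha}}\,dr
=-\frac{\pi}{\sin(\pi\alpha/2)}\,a^{\alpha/2}.
\end{equation}
For $q(r)=1-(x+r)^2$, $|x|<1$, this is Getoor's formula for the interval \cite{Ge}; see
\cite[Theorem~1]{Dy} with $d=1$ and $p=\alpha/2$. The general case follows by scaling $r$
and $q$.

\subsection{The cone and the cylinder}
For $0<\ve\le1/4$ and $0<\gamma<\alpha$ we let
\[
Q(y)=\ve^2|y|^2-|\widetilde y|^2,\qquad
K_\ve=\{y:\ y_d>0,\ Q(y)>0\}=\Gamma_{\arcsin\ve},
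\]
and we define the barrier
\[
\Phi(y)=|y|^{-\gamma}Q(y)^{\alpha/2}\quad\text{on }K_\ve,\qquad \Phi=0\quad\text{elsewhere}.
\]
It is continuous on $\Rd$, homogeneous of degree $\alpha-\gamma$, and positive and smooth on
$K_\ve$.

Fix $e\in K_\ve\cap\Sd$ and write the points of $\Rd$ as $te+v$, where $t\in\R$ and
$v\in e^\perp$. Let
\[
g(v)=Q(e+v)_+^{\alpha/2},\qquad G(te+v)=g(v).
\]
Then $G$ is smooth near $e$ and $G(e)=\Phi(e)$. Each unit vector $\theta\in K_\ve$ makes an
angle less than $2\arcsin\ve$ with $e$, so $\theta\cdot e>1-2\ve^2\ge7/8$. As
$\{Q>0\}=K_\ve\cup(-K_\ve)$, it follows that $g(v)>0$ exactly when $e+v\in K_\ve$, and that
then $|v|<\tan(2\arcsin\ve)<3\ve$. Using $Q(e+v)\le\ve^2(1+|v|^2)$, we get
\begin{equation}\label{eq:g}
0\le g\le2\ve^\alpha,\qquad g(v)=0\quad\text{if }|v|\ge3\ve.
\end{equation}
By homogeneity,
\begin{equation}\label{eq:section}
\Phi(te+tv)=t^{\alpha-\gamma}(1+|v|^2)^{-\gamma/2}g(v),\qquad t>0,\ v\in e^\perp.
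\end{equation}

\subsection{Main estimates}
The leading terms of $L\Phi(e)$ involve two integrals over the sphere. Parametrizing the cap
by $\widetilde\theta$ in the first, and using the polar angle in the second, we have
\begin{align}
I(\ve)&:=\int_{K_\ve\cap\Sd}Q^{\alpha/2}\,d\sigma
=|\Sdd|\int_0^\ve\frac{(\ve^2-r^2)^{\alpha/2}r^{d-2}}{\sqrt{1-r^2}}\,dr\nonumber\\
&\phantom{:}=\frac{|\Sdd|}2B\left(1+\frac\alpha2,\frac{d-1}2\right)
\ve^{d-1+\alpha}\big[1+O(\ve^2)\big],\label{eq:I}\\
J&:=\frac{\pi}{2\sin(\pi\alpha/2)}\int_\Sd|\widetilde\theta|^\alpha\,\sigma(d\theta)
=\frac{\pi|\Sdd|}{2\sin(\pi\alpha/2)}B\left(\frac12,\frac{d-1+\alpha}2\right).\nonumber
\end{align}
Comparing with \eqref{eq:B}, we see that
\begin{equation}\label{eq:ratio}
I(\ve)/J=B_{d,\alpha}\,\ve^{d-1+\alpha}\big[1+O(\ve^2)\big].
\end{equation}
For a Borel set $A\subset\Rd$ at a positive distance from $e$, let
\[
D(A)=\int_A\frac{\Phi(y)-G(y)}{|y-e|^{d+\alpha}}\,dy.
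\]
The following estimates are uniform in $\ve$, $\gamma$, $e$ and $\eta$.

\begin{lemma}\label{lem:cyl}
$LG(e)=-J+O(\ve^2)$.
\end{lemma}

\begin{lemma}\label{lem:far}
If $F=\{y:\ |y\cdot e-1|>1/2\}$, then $D(F)=I(\ve)/\gamma+O(\ve^{d-1+\alpha})$.
\end{lemma}

\begin{lemma}\label{lem:near}
If $0<\eta<1/2$ and $N_\eta=\{y:\ \eta<|y\cdot e-1|\le1/2\}$, then
$D(N_\eta)=O(\omega_*(\ve))$.
\end{lemma}

\begin{proposition}\label{prop:main}
For all $0<\ve\le1/4$, $0<\gamma<\alpha$ and $e\in K_\ve\cap\Sd$,
\[
L\Phi(e)=\frac{I(\ve)}\gamma-J+O(\omega_*(\ve)).
\]
\end{proposition}

\begin{proof}
The function $\Phi-G$ vanishes at $e$, and the set $\{z:|z\cdot e|>\eta\}$ is invariant under
$z\mapsto-z$. Hence dominated convergence in \eqref{eq:L} gives
\[
L\Phi(e)=LG(e)+L(\Phi-G)(e)=LG(e)+D(F)+\lim_{\eta\to0}D(N_\eta).
\]
We apply the three lemmas and note that $\ve^2+\ve^{d-1+\alpha}=O(\omega_*(\ve))$.
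\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Theta<\arcsin(1/4)$ and $\ve_0=\sin\Theta$, so that $\Gamma_\Theta=K_{\ve_0}$. We take
$\gamma=\alpha-\beta$. Then $\Phi$ and $M$ are homogeneous of the same degree.

Let $\ve_0<\ve\le1/4$. The ratio $M/\Phi$ is continuous on the compact set
$\overline{\Gamma_\Theta}\cap\Sd\subset K_\ve$, so it attains its maximum $c>0$ at some point
$e$. Since $M(e)>0$, we have $e\in\Gamma_\Theta$. By homogeneity $c\Phi-M\ge0$ on $\Rd$, with
equality at $e$. Thus $cL\Phi(e)=L(c\Phi-M)(e)\ge0$, and Proposition~\ref{prop:main} yields
\[
I(\ve)/\gamma\ge J-C\omega_*(\ve).
\]
Now let $0<\ve<\ve_0$. We exchange the roles of the two functions and maximize $\Phi/M$ over
$\overline{K_\ve}\cap\Sd\subset\Gamma_\Theta$. This gives $c>0$ and $e\in K_\ve\cap\Sd$ such
that $cM-\Phi\ge0$ on $\Rd$, with equality at $e$. Thus $L\Phi(e)\le0$ and
\[
I(\ve)/\gamma\le J+C\omega_*(\ve).
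\]
The functions $I$ and $\omega_*$ are continuous. Letting $\ve\to\ve_0$ from each side, we
obtain $I(\ve_0)/\gamma=J+O(\omega_*(\ve_0))$. Since $\ve_0=\Theta[1+O(\Theta^2)]$,
\eqref{eq:ratio} gives, as $\Theta\to0$,
\[
\alpha-\beta=\frac{I(\ve_0)}{J+O(\omega_*(\ve_0))}
=\Theta^{d-1+\alpha}\big[B_{d,\alpha}+O(\omega_*(\Theta))\big].
\]
The theorem follows.\qed

\section{Technical details}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:cyl}}
Let $\one=(0,\dots,0,1)$. For $v\in e^\perp$ we have
$|v_d|=|v\cdot(\one-e_de)|\le|v||\widetilde e|\le\ve|v|$. Therefore
$-Q(v)=(1-\ve^2)|v|^2-v_d^2$ satisfies
\begin{equation}\label{eq:Qv}
(1-2\ve^2)|v|^2\le-Q(v)\le|v|^2.
\end{equation}
For $\theta\in\Sd\setminus\{\pm e\}$, let $\theta'$ be the orthogonal projection of $\theta$
on $e^\perp$. Then $G(e+r\theta)=q(r)_+^{\alpha/2}$, where $q(r)=Q(e+r\theta')$ is a quadratic
polynomial with $q(0)>0$ and leading coefficient $Q(\theta')<0$. Polar coordinates in
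\eqref{eq:L} and the identity \eqref{eq:Getoor} give
\[
LG(e)=-\frac{\pi}{2\sin(\pi\alpha/2)}\int_\Sd|Q(\theta')|^{\alpha/2}\,\sigma(d\theta).
\]
By \eqref{eq:Qv}, $|Q(\theta')|^{\alpha/2}=|\theta'|^\alpha+O(\ve^2)$. By rotation invariance,
$|\theta'|^\alpha$ and $|\widetilde\theta|^\alpha$ have the same integral over $\Sd$. Hence
$LG(e)=-J+O(\ve^2)$.\qed

\subsection{Proof of Lemma~\ref{lem:far}}
By \eqref{eq:g}, the contribution of $G$ to $D(F)$ has absolute value at most
\[
\int_{e^\perp}g(v)\,dv\int_{|h|>1/2}|h|^{-d-\alpha}\,dh=O(\ve^{d-1+\alpha}).
\]
In polar coordinates, the contribution of $\Phi$ is
\[
\int_{K_\ve\cap\Sd}Q(\theta)^{\alpha/2}\int_{\{r>0:\ r\theta\in F\}}
\frac{r^{d-1+\alpha-\gamma}}{|r\theta-e|^{d+\alpha}}\,dr\,\sigma(d\theta).
\]
For $r\le2$ the inner integrand is bounded, since $|r\theta-e|>1/2$. For $r>2$ we always have
$r\theta\in F$, since $\theta\cdot e>7/8$, and the integrand equals
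\[
r^{-1-\gamma}|\theta-e/r|^{-d-\alpha}=r^{-1-\gamma}+O(r^{-2}).
\]
So the inner integral is $2^{-\gamma}/\gamma+O(1)=1/\gamma+O(1)$. It remains to recall that
$I(\ve)=O(\ve^{d-1+\alpha})$ by \eqref{eq:I}.\qed

\subsection{Proof of Lemma~\ref{lem:near}}
In the integral of $G$ we write $y=(1+h)e+v$, so that $|y-e|^2=h^2+|v|^2$. In the integral of
$\Phi$ we write $y=(1+h)(e+v)$ instead. Then $dy=(1+h)^{d-1}dv\,dh$ and
\[
|y-e|^2=(h^2+|v|^2)\big(1-\mu+\mu(1+h)^2\big),\qquad\text{where}\quad
\mu=\frac{|v|^2}{h^2+|v|^2}\in[0,1].
\]
For $m\in[0,1]$ and $|s|\le1/2$, let
\[
w_m(s)=(1+s)^{d-1+\alpha-\gamma}\big(1-m+m(1+s)^2\big)^{-(d+\alpha)/2}.
\]
We use \eqref{eq:section} and pair $h$ with $-h$, which does not change $\mu$. This gives
\[
D(N_\eta)=\int_\eta^{1/2}\int_{e^\perp}g(v)\,
\frac{(1+|v|^2)^{-\gamma/2}\,[w_\mu(h)+w_\mu(-h)]-2}{(h^2+|v|^2)^{(d+\alpha)/2}}\,dv\,dh.
\]
Both bases in the definition of $w_m$ lie in $[1/4,9/4]$, so $w_m''$ is bounded uniformly in
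$m$, $s$ and $\gamma$. Also $w_m(0)=1$. By Taylor's formula,
$w_\mu(h)+w_\mu(-h)=2+O(h^2)$, and so the numerator above is $O(h^2+|v|^2)$. Now
\eqref{eq:g} yields
\[
|D(N_\eta)|\le C\ve^\alpha\int_0^{1/2}\int_{|v|<3\ve}(h^2+|v|^2)^{(2-d-\alpha)/2}\,dv\,dh.
\]
The part $h\le\ve$ of the double integral is at most
$\int_{\{z\in\Rd:\,|z|<4\ve\}}|z|^{2-d-\alpha}dz=C\ve^{2-\alpha}$. For $h>\ve$ we bound the
integrand by $h^{2-d-\alpha}$. Therefore
\[
|D(N_\eta)|\le C\ve^2+C\ve^{d-1+\alpha}\int_\ve^1h^{2-d-\alpha}\,dh.
\]
The right-hand side is $O(\ve^{1+\alpha})$, $O(\ve^2|\log\ve|)$ or $O(\ve^2)$ according as
$d+\alpha<3$, $d+\alpha=3$ or $d+\alpha>3$. These are the three cases in the definition of
$\omega_*$.\qed

\begin{thebibliography}{9}

\bibitem{AJS} N.~Abatangelo, S.~Jarohs and A.~Salda\~na,
Fractional Laplacians on ellipsoids, \emph{Math. Eng.} 3 (2021), no.~5; arXiv:2005.09514.

\bibitem{BB} R.~Ba\~nuelos and K.~Bogdan,
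Symmetric stable processes in cones, \emph{Potential Anal.} 21 (2004), 263--288.

\bibitem{BSS} K.~Bogdan, B.~Siudeja and A.~St\'os,
Martin kernel for fractional Laplacian in narrow cones,
\emph{Potential Anal.} 42 (2015), 839--859; arXiv:1403.6581.

\bibitem{Dy} B.~Dyda,
Fractional calculus for power functions and eigenvalues of the fractional Laplacian,
\emph{Fract. Calc. Appl. Anal.} 15 (2012), 536--555; arXiv:1103.3387.

\bibitem{Ge} R.~K.~Getoor,
First passage times for symmetric stable processes in space,
\emph{Trans. Amer. Math. Soc.} 101 (1961), 75--90.

\bibitem{Ku} T.~Kulczycki,
Exit time and Green function of cone for symmetric stable processes,
\emph{Probab. Math. Statist.} 19 (1999), 337--374.

\bibitem{Mi} K.~Michalik,
Sharp estimates of the Green function, the Poisson kernel and the Martin kernel of cones for
symmetric stable processes, \emph{Hiroshima Math. J.} 36 (2006), 1--21.

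\bibitem{TTV} S.~Terracini, G.~Tortone and S.~Vita,
On $s$-harmonic functions on cones, \emph{Anal. PDE} 11 (2018), 1653--1691.

\end{thebibliography}

\end{document}
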